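\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}

\begin{document}

\title{Optimal information growth in self-affine phase space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the information growth $R=\sum_jp_j-1$ of a fractal phase space when the contraction
is anisotropic and the cells are arbitrary convex sets of relative volumes $p_j$. The critical
exponent of the incomplete normalization is then Oberlin's affine dimension. We compute it for
every planar self-affine measure, for self-similar and commuting systems in every dimension,
and for typical self-affine systems in every dimension. For the irreducible separated systems
among these, the exponent of the attractor is the root $q$ of $\sum_i|\det A_i|^q=1$, in general
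smaller than $d_f/d$, and the least growth with $N$ cells obeys $1+R=N^{1-1/q+o(1)}$. The
distribution $p_i^q$ is the unique extremal Bernoulli state.
\end{abstract}

\section{Introduction}

This paper deals with systems whose phase volume contracts onto a fractal at rates that depend
on the direction. We ask how their information growth behaves when the observer is free to
choose the cells.

Wang and Le M\'ehaut\'e \cite{WL} assign to each cell of the $k$th stage of a fractal its volume
fraction $p_i$, and obtain
\begin{equation}\label{WL}
R_k=\sum_ip_i-1=\sum_i(p_i-p_i^q),\qquad \sum_ip_i^q=1,\qquad q=d_f/d,
\end{equation}
where $d_f$ and $d$ are the dimensions of the fractal and of the ambient space. This trace form
links $R_k$ to the entropy of \cite{HC,Ts}, and the same $q$ is used in \cite{W02,W03}.
Eq.~(\ref{WL}) has two limitations. The value $d_f/d$ rests on Moran's equation for
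similarities. Also, the formula concerns one family of cells, and leaves open whether other
cells would give another exponent.

The dimension $d_f$ of an affine attractor is now well understood. It is known for typical
translations \cite{Fa,So}, for strongly irreducible separated systems in the plane \cite{BHR},
and for Zariski dense separated systems in all dimensions \cite{LPZ}. These theorems concern
covers by balls, so they give only an upper bound for the exponent of general cells. Covers by
boxes of all shapes, weighted by volume, were introduced by Oberlin \cite{Ob}, and the
associated theory has been developed for curves and submanifolds \cite{Ob,Gr}. For fractals
there are results on prescribed families of cells \cite{BB} and on tubes \cite{PSSW}. We know of
no earlier computation of Oberlin's dimension for self-affine attractors. The difficulty is that
each cell may have its own orientation and eccentricity, adapted to the fractal.

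Our approach is to follow a cell backwards along the dynamics. At almost all times it looks like
an affine subspace, and this gives a lower bound for the information it carries. We then
intersect two optimal cells to show that the optimal subspace cannot be random. The first step
is in the spirit of local entropy averages \cite{HS} and of the Ledrappier--Young theory of
self-affine measures \cite{BK,Fe}. The second borrows the idea of critical subspaces from the
Brascamp--Lieb inequalities \cite{BCCT}. The dimension theorems of \cite{BHR,LPZ} are used only
for comparison.

\section{Normalization over convex cells}

Let $f_i(x)=A_ix+t_i$, $1\le i\le m$, $m\ge2$, be affine maps of $\R^d$, with all singular values
of the $A_i$ in $[\kappa_0,\kappa]\subset(0,1)$. Let $K$ be their attractor and $B$ a closed ball
with $f_i(B)\subset B$. For a word $u=u_1\dots u_n$ we write $f_u=f_{u_1}\circ\dots\circ f_{u_n}$
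and $A_u=A_{u_1}\cdots A_{u_n}$.

A \emph{cell} is any closed convex set $C_j$, and $p_j=|C_j|/|B|$ is its relative volume. The
information growth of a cover is $R=\sum_jp_j-1$. The natural cells $f_u(B)$, $|u|=k$, have
$p_u=|\det A_u|$. They satisfy the first two relations in Eq.~(\ref{WL}) with $q$ defined by
\begin{equation}\label{q}
\sum_i|\det A_i|^q=1.
\end{equation}
To remove the choice of cells, define the \emph{index} of a set $F$ and of a measure $\mu$ by
\[
q_*(F)=\inf\Big\{s>0:\ \inf_{F\subset\bigcup C_j}\sum_jp_j^s=0\Big\},\qquad
q_*(\mu)=\inf_{\mu(F)>0}q_*(F),
\]
where the covers are countable. Up to normalization, $q_*(F)$ is the affine dimension of
\cite{Ob}. Covers by balls give $q_*(F)\le\dim_HF/d\le1$.

Fix probabilities $\wp_i>0$. Let $\omega=(\omega_k)_{k\in\mathbb Z}$ have the product law $P$ on
the sequence space $\Omega$, with shift $\theta$ and past $\omega^-=(\omega_k)_{k\le0}$. We write
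$\omega|k=\omega_1\dots\omega_k$, and in the proofs $u=\omega|n$. The self-affine measure $\mu$ is
the law of $x=x(\omega)=\lim f_{\omega|k}(0)$. Put
\[
H=-\sum_i\wp_i\log\wp_i,\qquad \lambda=-\sum_i\wp_i\log|\det A_i|.
\]
As usual, $H(\cdot)$, $I(\cdot\,;\cdot)$ and $D(\cdot\|\cdot)$ denote entropy, mutual information
and relative entropy.

For a subspace $W$, let $\Pi_W$ be the orthogonal projection and $J(A,W)$ the factor by which
$A^T$ multiplies volumes in $W$. Call $W$ \emph{invariant} if $A_i^TW=W$ for all $i$, and then set
\[
h_W=I(\Pi_Wx;\omega_1),\qquad \lambda_W=-\sum_i\wp_i\log J(A_i,W).
\]
The number $h_W$ is the projection entropy \cite{FH} of the quotient system. The system is
\emph{irreducible} if $\R^d$ is the only nonzero invariant subspace. It is \emph{separated} if
there is a bounded open set $U$, meeting $K$, such that the $f_i(U)$ are disjoint subsets of $U$.

We consider three situations.
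\begin{enumerate}
\item[(a)] $d\le2$.
\item[(b)] $d$ is arbitrary, and the number of distinct matrices $A_uA_u^T$ with $|u|=n$ is
$e^{o(n)}$. The number is polynomial for similarities, for commuting matrices, and for matrices
with one nonzero entry in each row and column.
\item[(c)] $d$ is arbitrary, $\kappa<1/2$, and the random product $A_{\omega|n}$ has $d$ distinct
Lyapunov exponents. The last condition holds for Zariski dense linear parts \cite{GM}.
\end{enumerate}

\begin{theorem}\label{T1}
In cases (a) and (b), for all translations and with arbitrary overlaps,
\begin{equation}\label{main}
q_*(\mu)=\inf\{h_W/\lambda_W:\ W\ne\{0\}\text{ invariant}\}.
\end{equation}
In case (c), $q_*(\mu)=\min(1,H/\lambda)$ for Lebesgue almost all $(t_1,\dots,t_m)$. In each of
these cases, given $0<s<q_*(\mu)$ and $\beta>0$, there is $c>0$ such that $\sum_jp_j^s\ge c$ for
every family of cells with $\mu(\bigcup C_j)\ge\beta$.
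\end{theorem}

\begin{theorem}\label{T2}
Let $q$ solve Eq.~(\ref{q}), and let $R_*(N)$ be the infimum of $R$ over all covers of $K$ by at
most $N$ cells. If the system is irreducible, separated and satisfies (a) or (b), then
\begin{equation}\label{growth}
q_*(K)=q,\qquad 1+R_*(N)=N^{1-1/q+o(1)}.
\end{equation}
The same holds for almost all translations if $q\le1$ and (c) holds for $\wp_i=|\det A_i|^q$.
\end{theorem}

\section{Information carried by a cell}

\subsection*{The upper bound}

The inequality $\le$ in Eq.~(\ref{main}) holds for every system, by Shannon's random covering
argument. Let $W$ be invariant, $s>h_W/\lambda_W$ and $y=\Pi_Wx$. Given $\omega|k$, the points
$y(\omega)$ and $y(\theta^k\omega)$ determine each other. Hence
$P(u\mid y)=\prod_{k<n}P(\omega_{k+1}\mid y(\theta^k\omega))$. By the ergodic theorem, with
probability tending to one,
\[
P(u\mid y)\le e^{n(h_W+\epsilon)}\wp_u,\qquad J(A_u,W)\le e^{-n(\lambda_W-\epsilon)},
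\]
where $\wp_u=\prod_k\wp_{u_k}$. The cell $C_u=B\cap\Pi_W^{-1}\Pi_Wf_u(B)$ contains $x$ and has
volume $O(J(A_u,W))$. So, for all $x$ outside a set of measure $o(1)$, the words $v$ of length $n$
with $x\in C_v$ and $J(A_v,W)\le e^{-n(\lambda_W-\epsilon)}$ have total weight
$\sum\wp_v\ge\frac12e^{-n(h_W+\epsilon)}$.

Draw $\lceil e^{n(h_W+2\epsilon)}\rceil$ independent words and keep those satisfying the bound on
$J$. For some draw their cells cover measure $1-o(1)$. For small $\epsilon$, the sum $\sum p_j^s$
over these cells is exponentially small in $n$. The points covered for infinitely many $n$
therefore form a set of full measure and of index at most $s$.

\subsection*{Stationary directions}

For the lower bound we must allow $W$ to move. A \emph{stationary direction} of dimension $j$ is
a joint law $Q$ of $\omega$ and a $j$-dimensional subspace $W$, which has marginal $P$ and is
invariant under $T(\omega,W)=(\theta\omega,A_{\omega_1}^TW)$. Put
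\[
Y=(W,\Pi_Wx),\qquad h(Q)=I(Y,\omega^-;\omega_1),\qquad b(Q)=-\E\log J(A_{\omega_1},W).
\]
Given $\omega|k$, the variables $Y$ and $Y\circ T^k$ determine each other. The chain rule and
stationarity then give
\begin{equation}\label{chain}
I(Y,\omega^-;u)=nh(Q),\qquad -\E\log J(A_u,W)=nb(Q).
\end{equation}
If $W$ is almost surely constant, it is invariant, and $h(Q)=h_W$, $b(Q)=\lambda_W$.

The stationary directions of dimension $j\ge1$ form a nonempty weakly compact set. On it $h$ is
lower semicontinuous, and $b$ is continuous with $b\ge\log(1/\kappa)$. So $h/b$ attains a minimum
$\alpha_j$. Let
\[
\alpha=\min_{1\le j\le d}\alpha_j,\qquad r=\max\{j:\alpha_j=\alpha\}.
\]
For a $d\times d$ matrix $M$ with singular values $\sigma_1\ge\dots\ge\sigma_d$, put
$\Phi(M)=\sum_i\log^+\sigma_i(M)$ and $\sigma_{d+1}=0$.

\begin{lemma}\label{L1}
There is $c>0$ with the following property. Fix $C$. For each $n$ in a sequence tending to
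infinity, let $(\omega,Z)$ be a random pair in which $\omega$ has law $P_n\le e^{o(n)}P$. Suppose
that $Z$ determines a matrix $M$ and a vector $z$ with $\|M\|\le e^{Cn}$ and
$|Mx(\omega)-z|\le C$. Then
\begin{equation}\label{key}
I(Z;\omega)\ge\alpha\,\E\Phi(M)+c\,\E\log^+\sigma_{r+1}(M)-o(n).
\end{equation}
\end{lemma}

The first term is the price of the volume. The second is a surcharge for cells that are thin in
more than $r$ directions.

\begin{proof}
Put $M_k=MA_{\omega|k}$, $z_k=z-Mf_{\omega|k}(0)$ and $\ell=\lceil Cn/\log(1/\kappa)\rceil$. Then
$|M_kx(\theta^k\omega)-z_k|\le C$ and $\Phi(M_\ell)=0$. At each step every singular value is
multiplied by a factor in $[\kappa_0,\kappa]$. Call $k$ \emph{regular} if $M_k$ has no singular
value in $[1/n,n]$. All but $O(\log n)$ times are regular.

Let $W_k$ be spanned by the right singular vectors of $M_k$ with singular value greater than $1$.
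Put $G_k=M_k\Pi_{W_k}$ and $y_k=G_k^+z_k$, where $G_k^+$ is the pseudoinverse. Since
$G_k^+M_k=\Pi_{W_k}$, the error $|y_k-\Pi_{W_k}x(\theta^k\omega)|$ is always at most $C$. It is at
most $C/n$ at regular times.

Let $k$ be regular and $A=A_{\omega_{k+1}}$. Then $\|M_{k+1}-G_kA\|\le1/n$. The matrix $G_kA$ has
kernel $(A^TW_k)^\perp$. Its nonzero singular values are at least $\kappa_0n$, and their product
is $e^{\Phi(M_k)}J(A,W_k)$, with $J(A,\{0\})=1$. By Weyl's perturbation inequality, for large
$n$ we have $\dim W_{k+1}=\dim W_k$ and
\begin{equation}\label{step}
\Phi(M_k)-\Phi(M_{k+1})=-\log J(A,W_k)+O(1/n).
\end{equation}
A unit vector $v\perp A^TW_k$ has $|\Pi_{W_{k+1}}v|\le|M_{k+1}v|\le1/n$, so $W_{k+1}$ is within
$O(1/n)$ of $A^TW_k$. At irregular times the left side of Eq.~(\ref{step}) is bounded.

Let $\bar Q_n$ be the law of $(\theta^k\omega,W_k,y_k)$ with $k$ uniform in $\{0,\dots,\ell-1\}$.
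It suffices to prove Eq.~(\ref{key}) along subsequences on which $\bar Q_n$ converges weakly, say
to $\bar Q$. Under $P$, deviations of block frequencies are exponentially unlikely. As
$P_n\le e^{o(n)}P$, the first marginal of $\bar Q$ is $P$. By the preceding estimates,
$y=\Pi_Wx$ under $\bar Q$, and the law of $(\omega,W)$ is $T$-invariant. Split this law according
to $\dim W$ as $\sum_{j=0}^da_jQ_j$. Since $P$ is ergodic, each $Q_j$ with $a_j>0$ has marginal
$P$ and is a stationary direction. Here $h(Q_0)=b(Q_0)=0$.

Summing Eq.~(\ref{step}) gives $\E\Phi(M)/\ell\to\sum_ja_jb(Q_j)$. There are at least
$\log^+\sigma_{r+1}(M)/\log(1/\kappa_0)$ times with $\dim W_k>r$. Therefore
\[
\limsup\frac{\E\log^+\sigma_{r+1}(M)}{\ell}\le\log(1/\kappa_0)\sum_{j>r}a_j.
\]
Finally, $D(P_n\|P)=o(n)$, and $(W_k,y_k)$ is a function of $(Z,\omega|k)$. The chain rule and the
convexity of relative entropy give
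\[
I(Z;\omega)+D(P_n\|P)\ge\sum_{k<\ell}\E\,D\big(\mathrm{law}(\omega_{k+1}\mid Z,\omega_{\le k})
\,\|\,\wp\big)\ge\ell\,D(\bar Q_n^+\|\bar Q_n^-\otimes\wp).
\]
Here $\bar Q_n^+$ and $\bar Q_n^-$ are the laws of $(\omega^-,W,y,\omega_1)$ and $(\omega^-,W,y)$
under $\bar Q_n$. By lower semicontinuity,
\[
\liminf\frac{I(Z;\omega)}\ell\ge\sum_ja_jh(Q_j)\ge\alpha\sum_ja_jb(Q_j)
+\log(1/\kappa)\sum_{j>r}(\alpha_j-\alpha)a_j.
\]
Since $\alpha_j>\alpha$ for $j>r$, the lemma follows.
\end{proof}

\begin{lemma}\label{L2}
If $0<s<\alpha$ and $\beta>0$, then $\sum_jp_j^s$ is bounded away from zero over all families of
cells with $\mu(\bigcup C_j)\ge\beta$. In particular, $q_*(\mu)\ge\alpha$.
\end{lemma}

\begin{proof}
Suppose that there are such families with sums tending to zero. Intersect the cells with $B$ and
thicken slightly those of zero volume. By John's theorem we may replace them by ellipsoids with
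bounded semiaxes, losing a constant factor in volume.

Group the ellipsoids by the integer $n$ for which their volume lies in $(e^{-n-1},e^{-n}]$. Only
large $n$ occur. Some group covers measure at least $\beta/n^2$, and it has at most $e^{s(n+1)}$
members. Condition $\omega$ on $x$ being covered by this group. Let $Z=\{v:|Mv-z|\le1\}$ be the
first member containing $x$. Then $\|M\|=O(e^n)$ and $\Phi(M)\ge\log|\det M|\ge n-O(1)$.
Lemma~\ref{L1} gives $s(n+1)\ge H(Z)\ge\alpha n-o(n)$, a contradiction.
\end{proof}

\section{The optimal direction}

It remains to identify $\alpha$. Let $Q$ be a stationary direction of dimension $r$ with
$h(Q)=\alpha b(Q)$. In cases (a) and (b) we show that its subspace $W$ is almost surely constant.
Then $\alpha=h_W/\lambda_W$, and Lemma~\ref{L2} together with the upper bound proves
Theorem~\ref{T1} in these cases. This is trivial if $r=d$, so in (a) and (b) we assume $r<d$.

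\begin{enumerate}
\item[(a)] \textbf{The plane.} Here $r=1$. Take $\omega$ with law $P$. Given $\omega$, draw
$Y=(W,y)$ and $Y'=(W',y')$ independently from the $Q$-conditional law of $Y$ given $u$. They
describe two lines that meet $f_u(K)$, with unit normals $\nu\in W$ and $\nu'\in W'$.

Let $\varphi$ be the sine of the angle between $W$ and $W'$. Round $|A_u^T\nu|$ and $|A_u^T\nu'|$
up to integer powers $w,w'$ of $e$, and round $\max(\varphi,w,w')$ up to such a power $\rho$. The
triple $V=(w,w',\rho)$ has entropy $O(\log n)$. Since $x\in f_u(K)$, we have
$|\Pi_Wx-y|=O(w)$ and $|\Pi_{W'}x-y'|=O(w')$. By Eq.~(\ref{chain}),
\[
\E\log\frac1{ww'}=2nb(Q)+O(1).
\]

We apply Lemma~\ref{L1} to the intersection of these two strips and to a strip containing both.

For the intersection, take $Z=(Y,Y',V)$ and the matrix $M$ with rows $\nu^T/w$ and $\nu'^T/w'$.
Then $\sigma_1(M)\asymp1/\min(w,w')$ and $\sigma_2(M)\asymp\varphi/\max(w,w')$. Hence
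$\Phi(M)=\log(\rho/ww')+O(1)$. Conditional independence gives
\[
I(Y,Y',V;\omega)\le I(Y;u)+I(Y';u)-I(Y;Y')+H(V).
\]

For the larger strip, let $g$ be the cube of the grid of mesh $\rho$ that contains the point
$(\Pi_W,y)$. Choose a pair $(\Pi_{\tilde W},\tilde y)$ in each such cube. Then $Z=(g,V)$ satisfies
the hypothesis of Lemma~\ref{L1} with the matrix $\Pi_{\tilde W}/\rho$, for which
$\Phi=\log(1/\rho)$. The cube $g$ is a function of $(Y,V)$. The points $(\Pi_W,y)$ and
$(\Pi_{W'},y')$ are $O(\rho)$ apart, so $g$ takes $O(1)$ values given $(Y',V)$. Thus
\begin{align*}
I(g,V;\omega)\le H(V)+H(g\mid V)&\le H(V)+I(Y;Y'\mid V)+O(1)\\
&\le I(Y;Y')+2H(V)+O(1).
\end{align*}

Add the two bounds. The terms $I(Y;Y')$ cancel, and so do the terms $\log\rho$ coming from
Lemma~\ref{L1}. We obtain
\[
2nh(Q)\ge2n\alpha b(Q)+c\,\E\log^+\sigma_2(M)-o(n),
\]
so that $\E\log^+\sigma_2(M)=o(n)$.

Let $\varphi_n=\varphi|\det A_u|/(|A_u^T\nu||A_u^T\nu'|)$, the sine of the angle between $A_u^TW$
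and $A_u^TW'$. Since $|A_u^T\nu|$ and $|A_u^T\nu'|$ lie between $|\det A_u|/\|A_u\|$ and
$\|A_u\|\le\kappa^n$, we have
\[
\sigma_2(M)\gtrsim\kappa^{-n}\max(\varphi,\varphi_n).
\]
Hence $\varphi\to0$ and $\varphi_n\to0$ in probability.

The first limit says that the conditional variance of $\Pi_W$ given $\omega|n$ tends to zero in
mean. So, under $Q$, the line $W$ is a function of $(\omega_k)_{k\ge1}$. The pair $(A_u^TW,u)$ has
the law of $(W,\omega_{1-n}\dots\omega_0)$, so the second limit says that $W$ is also a function
of $\omega^-$. Past and future are independent. Therefore $W$ is constant.

\item[(b)] \textbf{Subexponentially many shapes.} We first show that, under $Q$, the subspace $W$
is independent of $(\omega_k)_{k\ge1}$.

Let $\mathcal G_n=\{A_vA_v^T:|v|\le n\}$ and fix $\epsilon>0$. Let $Z_n$ list the entries of all
the matrices $\Pi_{\Gamma^{1/2}W}$, $\Gamma\in\mathcal G_n$, rounded down to multiples of
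$\epsilon$. If the columns of $X$ form a basis of $W$, then
\[
\Pi_{\Gamma^{1/2}W}=\Gamma^{1/2}X(X^T\Gamma X)^{-1}X^T\Gamma^{1/2}.
\]
So $Z_n$ is determined by the signs of $O(|\mathcal G_n|/\epsilon)$ polynomials of degree at most
$2r$ in the $dr$ entries of $X$. Any $k$ polynomials of bounded degree in $dr$ real variables have
$O(k^{dr})$ sign patterns \cite{Wa,PR}. Hence $H(Z_n)=o(n)$.

Since $\sum_{k<n}I(Z_n,\omega_{\le k};\omega_{k+1})\le H(Z_n)$, some term is below $\epsilon$ when
$n$ is large. By polar decomposition, $A_{\omega|k}^T=O\Gamma^{1/2}$ with $O$ orthogonal and
$\Gamma\in\mathcal G_n$. Thus $(Z_n,\omega_{\le k})$ determines $A_{\omega|k}^TW$ to within
$O(\epsilon)$. Shift time by $k$ and let $\epsilon\to0$. Lower semicontinuity gives
$I(W,\omega^-;\omega_1)=0$. The chain rule then gives $I(W,\omega^-;u)=0$ for all $n$, as claimed.

Now let $\omega,W,W'$ be independent, with $W$ and $W'$ distributed as $W$ is under $Q$. Put
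\[
\Gamma=A_uA_u^T,\qquad \Xi=(W,W',\Gamma),\qquad M=\Pi_{\Gamma^{1/2}W}\Gamma^{-1/2},
\]
and define $M'$ likewise from $W'$. The matrix $M$ has kernel $W^\perp$. Its nonzero singular
values are the reciprocals of those of $A_u^T|_W$. So they lie in $[\kappa^{-n},\kappa_0^{-n}]$,
and $\E\Phi(M)=nb(Q)$. Moreover, $Mf_u(K)$ has diameter at most that of $K$.

Let $\xi,\xi'$ be the unit grid cubes containing $Mx,M'x$. Then $\xi$ is a function of
$(Y,\Gamma)$, and it takes $O(1)$ values given $(W,u)$. The pair $(Y,u)$ has the same law as under
$Q$, and $\Gamma$ is a function of $u$. Consequently,
\begin{equation}\label{xi}
H(\xi\mid\Xi)\le I(Y;u\mid W,\Gamma)+O(1)\le I(Y;u)+O(1)\le nh(Q)+O(1).
\end{equation}
The same holds for $\xi'$.

Diagonalize two positive forms simultaneously, measurably in $\Xi$:
\[
\mathrm{Id}+M^TM=F^T\mathrm{diag}(e_i^2)F,\qquad
\mathrm{Id}+M'^TM'=F^T\mathrm{diag}(e_i'^2)F,
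\]
with $e_i,e_i'>0$. Put $L_+=\mathrm{diag}(\max(e_i,e_i'))F$ and
$L_-=\mathrm{diag}(\min(e_i,e_i'))F$. Let $\xi_\pm$ be the unit grid cube containing $L_\pm x$.

Recall that $x$ is bounded. Given $\Xi$, the pair $(\xi,\xi')$ therefore leaves $O(1)$ values for
$\xi_+$, and each of $\xi,\xi'$ alone leaves $O(1)$ values for $\xi_-$. Hence
\[
H(\xi_+\mid\Xi)\le H(\xi,\xi'\mid\Xi)+O(1),\qquad H(\xi_-\mid\Xi)\le I(\xi;\xi'\mid\Xi)+O(1).
\]
Also $I(\Xi,\xi_\pm;\omega)\le H(\Gamma)+H(\xi_\pm\mid\Xi)$, and $H(\Gamma)=o(n)$. By
Eq.~(\ref{xi}),
\[
I(\Xi,\xi_+;\omega)+I(\Xi,\xi_-;\omega)\le2nh(Q)+o(n).
\]
On the other hand,
\begin{align*}
\Phi(L_+)+\Phi(L_-)&\ge\log|\det L_+\det L_-|\\
&=\tfrac12\log\big[\det(\mathrm{Id}+M^TM)\det(\mathrm{Id}+M'^TM')\big]\ge\Phi(M)+\Phi(M').
\end{align*}
Two applications of Lemma~\ref{L1} give $\E\log^+\sigma_{r+1}(L_+)=o(n)$. But
\[
|L_+v|^2\ge\tfrac12\kappa^{-2n}\big(|\Pi_Wv|^2+|\Pi_{W'}v|^2\big).
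\]
The form in parentheses does not depend on $n$, and it has rank greater than $r$ when $W\ne W'$.
By Fatou's lemma, $W=W'$ almost surely. So $W$ is constant.

\item[(c)] \textbf{Typical translations.} The cocycle $A_{\omega_1}^T$ has $d$ Oseledets lines.
For any stationary direction, Oseledets' theorem applied to the restriction of the cocycle to $W$
shows that $W$ is a sum $W_S(\omega)$ of some of these lines. The index set $S$ is $T$-invariant,
hence independent of $\omega$. So $Q=\sum_Sa_SQ_S$, where the finitely many laws $Q_S$ of
$(\omega,W_S(\omega))$ are ergodic and do not depend on $t=(t_1,\dots,t_m)$.

Conditioning on $S$ in Eq.~(\ref{chain}) gives $nh(Q)\ge n\sum_Sa_Sh(Q_S)-H(S)$. Hence
$\alpha=\min_Sh(Q_S)/b(Q_S)$. Since $b(Q_S)\le\lambda$, it suffices to prove that, for each $S$
and almost every $t$,
\begin{equation}\label{typ}
h_t(Q_S)\ge\min(H,b),\qquad b=b(Q_S).
\end{equation}
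Indeed, this gives $\alpha\ge\min(1,H/\lambda)$, and the upper bound with $W=\R^d$ gives
$q_*(\mu)\le\min(1,H/\lambda)$.

We use the transversality argument of \cite{Fa,So}. Let $t$ be uniform in a large ball, and choose
one $B$ for all these $t$. If $\omega_1\ne\omega_1'$, the coefficients of $t_{\omega_1}$ and
$t_{\omega_1'}$ in $x_t(\omega)-x_t(\omega')$ are $\mathrm{Id}+E$ and $-\mathrm{Id}+E'$, with
$\|E\|+\|E'\|\le2\kappa/(1-\kappa)<2$. One of them has a uniformly bounded inverse. So
$x_t(\omega)-x_t(\omega')$ has uniformly bounded support and density.

Let $P^W$ be the conditional law of the sequence given $W=W_S(\omega)$. Put
$J_k=J(A_{\omega|k},W)$ and
\[
F_t(\omega)=P^W\{\omega':\ \Pi_W(x_t(\omega')-x_t(\omega))\in\Pi_WA_u(B-B)\}.
\]
Suppose that $\omega'$ agrees with $\omega$ in exactly the first $k<n$ letters. By the density
bound, the condition defining $F_t$ then has $t$-probability $O(J_n/J_k)$. Therefore
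\[
\E_tF_t(\omega)\le C\sum_{k=0}^nP^W(\omega|k)\,J_n/J_k.
\]
Given $(W,u)$, the point $\Pi_Wx_t$ lies in $\Pi_Wf_u(B)$. Given $W$ alone, it lies in that set
with probability at most $F_t$. Hence $I(\Pi_Wx_t;u\mid W)\ge-\E\log F_t$, and
Eq.~(\ref{chain}) gives
\[
nh_t(Q_S)\ge I(W;u)+I(\Pi_Wx_t;u\mid W)\ge\E\log\frac{P^W(u)}{\wp_uF_t}.
\]
Let $\mathcal T$ be any subset of the ball with positive measure. By Jensen's inequality, the mean
of $nh_t(Q_S)$ over $\mathcal T$ is at least
\[
-\E\log\Big(C_{\mathcal T}\sum_{k=0}^n\zeta_k\,\wp_{\omega|k}\frac{J_n}{J_k}\Big),\qquad
\zeta_k=\frac{\wp_u\,P^W(\omega|k)}{\wp_{\omega|k}\,P^W(u)}.
\]
Summing over $u$ for fixed $W$ shows that $\E\zeta_k\le1$. So this mean is at least
\[
-\E\max_{k\le n}\log(\wp_{\omega|k}J_n/J_k)-\log(C_{\mathcal T}(n+1))=n\min(H,b)-o(n),
\]
by the ergodic theorem. The function $t\mapsto h_t(Q_S)$ is lower semicontinuous, hence
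measurable. As $\mathcal T$ is arbitrary, Eq.~(\ref{typ}) follows. This completes the proof of
Theorem~\ref{T1}.
\end{enumerate}

We now deduce Theorem~\ref{T2}. Take $\wp_i=|\det A_i|^q$, so that $H=q\lambda$. In the separated
case, $q\le1$ by comparison of volumes. Also, some word $v$ has $f_v(K)\subset U$, and almost
surely $v$ occurs in $\omega_2\omega_3\dots$. Thus $x\in f_{\omega_1}(U)$, so $x$ determines
$\omega_1$ and $h_{\R^d}=H$. Under either set of hypotheses, Theorem~\ref{T1} now gives
$q_*(K)\ge q_*(\mu)=q$. For $s<q$ and any cover by $N$ cells, H\"older's inequality gives
\[
c\le\sum_jp_j^s\le N^{1-s}(1+R)^s,
\]
which is the lower bound in Eq.~(\ref{growth}).

For the upper bounds, stop each word the first time that $|\det A_u|\le\delta$. The resulting
cells $f_u(B)$ cover $K$, and satisfy $\sum p_u^q=1$ and $\kappa_0^d\delta<p_u\le\delta$. Letting
$\delta\to0$ shows that $q_*(K)\le q$. The choice $\delta=\kappa_0^{-d}N^{-1/q}$ gives at most $N$
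cells and $1+R\le\kappa_0^{-d}N^{1-1/q}$. \qed

\section{Some properties of the index}

\begin{enumerate}
\item \textbf{Comparison with $d_f/d$.} For separated similarities, Eq.~(\ref{q}) is Moran's
equation and $q=d_f/d$. Now take a separated system with $q<1$. Suppose that either $d=2$ and the
normalized linear parts generate a noncompact, strongly irreducible group, or $d\ge2$ and the
linear parts are Zariski dense. The contraction exponents $0<\chi_1<\dots<\chi_d$ are then
distinct \cite{Fu,GM}. By \cite[Theorem 1.2]{BHR} and \cite{LPZ}, $\dim_H\mu$ is the root $s$ of
$\psi(s)=H$, where $\psi$ interpolates linearly the sums $\chi_1+\dots+\chi_j$. The function
$\psi$ is convex and not linear, with $\psi(0)=0$ and $\psi(d)=\lambda$. For
$\wp_i=|\det A_i|^q$ this gives $\psi(dq)<q\lambda=H$. So $q<d_f/d$, and the last relation in
Eq.~(\ref{WL}) fails for all these systems. For example,
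\[
A_1=\frac18\begin{pmatrix}2&1\\1&1\end{pmatrix},\qquad
A_2=\frac18\begin{pmatrix}1&1\\1&2\end{pmatrix},\qquad t_1=-t_2=\begin{pmatrix}1\\0\end{pmatrix}
\]
gives $q_*(K)=1/6<d_f/2$.

\item \textbf{Classical fractals.} The von Koch curve, as a subset of the plane, has
$q_*=\log4/\log9$. The Sierpi\'nski gasket has $q_*=\log3/\log4$ and the Menger sponge has
$q_*=\log20/\log27$. For the last two, composing the usual maps with symmetries of the set makes
the system irreducible.

\item \textbf{The restriction $s<q$ is sharp.} For the gasket, measure areas relative to the
initial triangle and let $c\le1$ be the infimum of $\sum p_j^q$ over all covers. The bottom strip
of area at most $2^{1-n}$ contains $2^n$ of the $3^n$ triangles of level $n$. Hence
$c\le2^{(1-n)q}+(1-(2/3)^n)c$. Since $2^q=\sqrt3$, we get $c\le\sqrt3(\sqrt3/2)^n$, and so $c=0$.
These strips also show that the uniform bound $\mu(C)\lesssim|C|^s$ fails for
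$s>\log(3/2)/\log2$, a number smaller than $q$. Thus Theorem~\ref{T2} does not follow from a mass
distribution estimate for $\mu$.

\item \textbf{Eq.~(\ref{main}) can fail when $d=3$.} Give equal weights to the six maps
\[
(x,y,z)\mapsto(\varrho x+a,\ \varrho y+a',\ \varrho^2z+\varrho a'x+\varrho ay+aa'),
\]
where $\varrho=1/9$, $a\in\{0,1\}$ and $a'\in\{0,\frac12,1\}$. The attractor is the graph $z=xy$
over a product of Cantor sets of dimensions $\delta_1=\log2/\log9$ and $\delta_2=1/2$.

Taking differences of the linear parts shows that the nonzero invariant subspaces are $\R^3$, the
$(x,y)$-plane and the lines in that plane. The first two give the ratios $(\delta_1+\delta_2)/4$
and $(\delta_1+\delta_2)/2$. On a line, the projected measure is a convolution with a factor of
dimension at least $\delta_1$. The ratio is then at least $\delta_1$, by the upper bound of
Section~3 in dimension one. All ratios thus exceed $\delta_1/2$. However, $K$ is covered by $2^n$
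tubes of radius $O(9^{-n})$ around segments $\{(x_0,y,x_0y)\}$. So $q_*(\mu)\le\delta_1/2$.
\end{enumerate}

\section{Some applications}

\begin{enumerate}
\item \textbf{An extremum principle.} In \cite{WL} it is proposed that stationary states be
selected by extremizing information growth. Here is a version that can be proved. For an
irreducible separated system satisfying (a) or (b), Theorem~\ref{T1} gives
\[
q_*(\mu)=\frac H\lambda=q-\frac1\lambda\sum_i\wp_i\log\frac{\wp_i}{p_i^q},\qquad p_i=|\det A_i|.
\]
So $\wp_i=p_i^q$ is the unique Bernoulli state of maximal index, and it attains the index of $K$.
Hausdorff dimension behaves differently: for irreducible systems that are not conjugate to
similarities, no self-affine measure attains the affinity dimension when this lies in $(0,d)$
\cite{MS}.

\item \textbf{Dissipative baker maps.} Cut $[0,1]$ into intervals of lengths $\wp_i$. Over the
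$i$th interval, stretch the first coordinate affinely onto $[0,1]$ and apply $f_i$ to the other
coordinates. The stationary state is Lebesgue measure times $\mu$, and the mean rate of
phase-volume contraction is $\gamma=\lambda-H$. Under the hypotheses of item 1, the
Kolmogorov--Sinai entropy is $H$ and
\[
q_*(\mu)=\frac H{H+\gamma}.
\]
The least total volume of $N$ cells holding a fixed fraction $\beta\in(0,1)$ of $\mu$ is
$N^{-\gamma/H+o(1)}$. The lower bound follows from Theorem~\ref{T1} and H\"older's inequality.
The upper bound is given by the $e^{nH+o(n)}$ typical cells $f_u(B)$, of volume
$e^{-n\lambda+o(n)}$ each.

\item \textbf{Bedford--McMullen carpets.} Take the maps $((x+i)/n_1,(y+j)/n_2)$, with integers
$n_1\ne n_2$ greater than $1$, and $(i,j)$ in a set of digit pairs. Then
\[
q_*(K)=\max_\wp\min\Big\{\frac{H(\wp)}{\log n_1n_2},\ \frac{H(\wp')}{\log n_1},\
\frac{H(\wp'')}{\log n_2}\Big\},
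\]
where $\wp'$ and $\wp''$ are the marginals of $\wp$. The inequality $\ge$ follows from
Eq.~(\ref{main}) and continuity in $\wp$, because the nonzero invariant subspaces are the plane
and the two axes.

For the converse, call the right side $s_0$. The empirical distribution of a word of length $n$
makes one of the three ratios at most $s_0$. Cover its piece of $K$ accordingly by its rectangle,
its column or its row. By counting types, these three families have at most $(n_1n_2)^{ns_0}$,
$n_1^{ns_0}$ and $n_2^{ns_0}$ members, up to polynomial factors. Hence $\sum p_j^s\to0$ for
$s>s_0$. For a product of two Cantor sets the index is the smaller of their dimensions, so
irreducibility cannot be omitted from Theorem~\ref{T2}.
\end{enumerate}

\section{Conclusion}

We have given the exponent of the incomplete normalization a meaning that depends neither on a
metric nor on a chosen family of cells, and we have computed it for every planar self-affine
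measure and for two large classes in higher dimension. Under the hypotheses of Theorem~\ref{T2},
the trace form $\sum_i(p_i-p_i^q)$ holds with $q$ given by the determinants, and no convex
coarse-graining improves its exponent.

Several questions are not settled here. Does Eq.~(\ref{growth}) hold for every irreducible
separated system when $d\ge3$, rather than for almost every translation? Which formula replaces
Eq.~(\ref{main}) for attractors lying on ruled surfaces? What is the index of a nonlinear
attractor, whose natural cells are curved?

\begin{thebibliography}{99}
\bibitem{WL} Q. A. Wang and A. Le M\'ehaut\'e, Measuring information growth in fractal phase
space, arXiv:cond-mat/0305540.
\bibitem{HC} J. Havrda and F. Charv\'at, Kybernetika 3 (1967) 30.
\bibitem{Ts} C. Tsallis, J. Stat. Phys. 52 (1988) 479.
\bibitem{W02} Q. A. Wang, Incomplete information and fractal phase space,
arXiv:cond-mat/0207647.
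\bibitem{W03} Q. A. Wang et al., Fractal geometry, information growth and nonextensive
thermodynamics, arXiv:cond-mat/0311175.
\bibitem{Fa} K. J. Falconer, Math. Proc. Cambridge Philos. Soc. 103 (1988) 339.
\bibitem{So} B. Solomyak, Math. Proc. Cambridge Philos. Soc. 124 (1998) 531.
\bibitem{BHR} B. B\'ar\'any, M. Hochman and A. Rapaport, Hausdorff dimension of planar
self-affine sets and measures, Invent. Math. 216 (2019) 601.
\bibitem{LPZ} J. Li, W. Pan and Z. Zhang, Dimension of affine iterated function systems on
$\R^d$, arXiv:2610.15485.
\bibitem{Ob} D. M. Oberlin, Affine dimension: measuring the vestiges of curvature, Michigan
Math. J. 51 (2003) 13.
\bibitem{Gr} P. T. Gressman, On the Oberlin affine curvature condition, Duke Math. J. 168 (2019)
2075.
\bibitem{BB} M. P. Bernardi and C. Bondioli, On some dimension problems for self-affine
fractals, Z. Anal. Anwend. 18 (1999) 733.
\bibitem{PSSW} A. Py\"or\"al\"a, P. Shmerkin, V. Suomala and M. Wu, Covering the Sierpi\'nski
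carpet with tubes, arXiv:2006.00499.
\bibitem{HS} M. Hochman and P. Shmerkin, Ann. of Math. 175 (2012) 1001.
\bibitem{BK} B. B\'ar\'any and A. K\"aenm\"aki, Ledrappier--Young formula and exact
dimensionality of self-affine measures, arXiv:1511.05792.
\bibitem{Fe} D.-J. Feng, Dimension of invariant measures for affine iterated function systems,
arXiv:1901.01691.
\bibitem{BCCT} J. Bennett, A. Carbery, M. Christ and T. Tao, Geom. Funct. Anal. 17 (2008) 1343.
\bibitem{FH} D.-J. Feng and H. Hu, Comm. Pure Appl. Math. 62 (2009) 1435.
\bibitem{GM} I. Ya. Goldsheid and G. A. Margulis, Russian Math. Surveys 44:5 (1989) 11.
\bibitem{Wa} H. E. Warren, Trans. Amer. Math. Soc. 133 (1968) 167.
\bibitem{PR} R. Pollack and M.-F. Roy, Mathematika 40 (1993) 311.
\bibitem{Fu} H. Furstenberg, Trans. Amer. Math. Soc. 108 (1963) 377.
\bibitem{MS} I. D. Morris and C. Sert, A converse statement to Hutchinson's theorem and a
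dimension gap for self-affine measures, arXiv:1909.08532.
\end{thebibliography}

\end{document}
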